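\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Con}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
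\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\title{Admissible post-hoc tests of composite hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A post-hoc test lets the analyst choose the significance level after seeing the data. \citet{chugg} studied which of these tests are admissible for a point null and a point alternative, and asked what happens for composite hypotheses. We give a necessary and sufficient condition for a randomized test to be admissible. It holds for an arbitrary null, any dominated alternative, general sets of adversaries and any finite number of actions. For regular compact hypotheses it becomes a post-hoc Neyman-Pearson lemma: the admissible tests are Bayes at every level, with a single least favorable prior on the null and \emph{nested} priors on the alternative. For a point null in a continuous exponential family, they are the tests whose e-values are sharp, compatible and quasi-convex. Binary tests obey weaker conditions, which we determine for discrete sets of levels. As applications, the default Bayes factors for the t- and F-tests are admissible, while no strictly decreasing calibration of the sign-flip permutation p-value is.
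\end{abstract}

{\setcounter{tocdepth}{1}\small\tableofcontents}

\section{Introduction}

An agronomist compares two fertilizers on matched pairs of plots. She uses the sign-flip permutation test, which is uniformly most powerful against Gaussian shifts at every attainable level. She would also like to pick her significance level after seeing the yields. Knowing that this calls for an e-value, she passes her p-value through a standard calibrator. Could she have done better?

She could. There is another post-hoc test, valid for the same null, whose power is at least hers at every level and every Gaussian alternative, and strictly greater at all small levels. Starting from the best test at each level is therefore not enough. A post-hoc test has one error budget for all levels together, and the levels have to agree on how it is spent.

Post-hoc testing was put on a decision-theoretic footing by \citet{grunwald} and \citet{koning23}. To compare post-hoc tests by their power, \citet{chugg} introduced $\Gamma$-admissibility, where $\Gamma$ is a set of adversaries who choose the level from the data. Their classification theorems concern point hypotheses. There the likelihood ratio orders the sample space at all levels at once, and the agronomist's difficulty cannot arise. Most hypotheses met in practice are composite, however. They close by asking for composite versions of their theorems, and for a version with more than two actions. This paper answers both questions.

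\subsection{Contributions}

\paragraph{A classification for arbitrary nulls.}
Theorem~\ref{thm:general} computes how much a post-hoc test can be improved at one alternative and one adversary without being harmed at any other. The answer is the smallest gap between the test and a Bayes test, so a test is admissible exactly when these gaps vanish. The null may be any set of distributions, and the alternative need only be dominated.

\paragraph{A composite post-hoc Neyman-Pearson lemma.}
For regular compact hypotheses we remove the limit from this condition. Theorem~\ref{thm:compact} shows that the e-values of admissible randomized tests are precisely those of the form
\begin{equation}\label{eq:intro}
E(x)=\sup\Big\{s>0:\ \int f_\theta(x)\,\nu_s(\mathrm d\theta)>\int f_\theta(x)\,\pi(\mathrm d\theta)\Big\}.
\end{equation}
Here $\pi$ is a prior on the null under which $E$ has mean one, and the measures $\nu_s$ on the alternative decrease in $s$. The choice $\nu_s=\nu/s$ gives a Bayes factor. The two ways in which the levels must agree are now visible: $\pi$ cannot depend on the level, and the $\nu_s$ must be nested.

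\paragraph{Exponential families.}
For a point null in a continuous exponential family we obtain a geometric classification. With an unrestricted alternative, the condition ``increasing in the likelihood ratio'' of the point case becomes ``quasi-convex in the sufficient statistic'' (Theorem~\ref{thm:expo}).

\paragraph{Binary tests.}
Under composite alternatives, randomized and binary tests part ways. The priors of an admissible binary test need not be nested (Theorem~\ref{thm:compact-binary}), and its acceptance regions need not be convex (Theorem~\ref{thm:expo-binary}).

\paragraph{Standard tests.}
Calibrated sign-flip p-values are typically inadmissible (Proposition~\ref{prop:signflip}). Sharp calibrations of t- and F-test p-values, which include the default Bayes factors, are admissible (Corollary~\ref{cor:F}).

\subsection{Related Work}

The framework, and the reduction from tests to e-values, are those of \citet{chugg}. Most work on optimal e-values for composite hypotheses fixes a single objective. \citet{safe}, \citet{numeraire} and \citet{ram} treat expected logarithmic growth. \citet{koning24} proves a Neyman-Pearson lemma for one utility function, an arbitrary null and a point alternative. Admissibility instead compares all levels and all alternatives simultaneously. Another line of work calls an e-value or e-process admissible if it cannot be increased pointwise \citep{ramdas20,clerico,ramdas26}. This is much less demanding, and the agronomist's e-value can satisfy it. \citet{deroos} improve e-values by Rao-Blackwellization.

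For a point alternative, our ordering of randomized tests is second-order stochastic dominance. Payoffs that are efficient in this order have been studied in finance by \citet{dybvig}, \citet{jouini} and \citet{bernard}, who relate them to expected utility maximization. The rearrangement in Proposition~\ref{prop:signflip} is in the spirit of Dybvig's.

We borrow several ideas from fixed-level theory. Theorem~\ref{thm:general} adapts the method of \citet{blyth} and its converse by \citet{stein55}, using the effective null of \citet{numeraire}. With a single level, Theorem~\ref{thm:compact} is the familiar description of tests by least favorable priors \citep{lehmann52,farrell}, and Theorem~\ref{thm:expo} is the convexity theorem of \citet{birnbaum}, \citet{stein56}, \citet{matthes} and \citet{eaton}. Lemma~\ref{lem:stein} is Stein's argument. Our contribution is to determine how the levels constrain one another, a question that does not arise at a fixed level.

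\subsection{Outline}

Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:warmup} treats the permutation test. Section~\ref{sec:general} gives the general condition for admissibility. Section~\ref{sec:classify} turns it into explicit classifications, and Section~\ref{sec:summary} concludes. The longer proofs are in Appendix~\ref{app}.

\section{Post-hoc testing of composite hypotheses}\label{sec:setup}

We observe $X$ in a measurable space $\calX$ and test $\calP$ against $\calQ$. The null $\calP$ is any nonempty set of probability measures. The alternative $\calQ$ is dominated by a $\sigma$-finite measure. Hence there is a probability measure $\mu$ with $\mu(A)=0$ if and only if $Q(A)=0$ for all $Q\in\calQ$ \citep{halmos}. We write $q=\mathrm dQ/\mathrm d\mu$, and ``a.e.''\ refers to $\mu$. An \emph{e-variable} is a measurable $E:\calX\to[0,\infty]$ with $\E_P[E]\le1$ for all $P\in\calP$.

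We index scenarios by their type-I loss. In scenario $b\in\calL$, a false rejection costs $b$, which corresponds to the level $\alpha=1/b$. A missed rejection costs $c_b>0$, measurable in $b$. The set $\calL$ is closed in $(0,\infty)$, and $\ell=\sup\calL>1$ may be infinite.

\begin{definition}[Test family]
A \emph{randomized test family} is a measurable map $\delta:\calX\times\calL\to[0,1]$, giving the probability of rejection. It is \emph{binary} if its values are in $\{0,1\}$. It is \emph{type-I risk safe} if $E_\delta=\sup_{b\in\calL}b\,\delta(\cdot,b)$ is an e-variable.
\end{definition}

\subsection{Admissible test families}

An \emph{adversary} is a measurable map $B:\calX\to\calL$. Let $\Gamma$ be a set of adversaries that contains the set $\Con$ of constant maps. We assume that $\E_Q[c_{B(X)}]<\infty$ for $Q\in\calQ$ and $B\in\Gamma$. This is automatic if $\Gamma=\Con$ or if the $c_b$ are bounded.

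\begin{definition}[$\Gamma$-admissibility; \citealp{chugg}]
A safe family $\delta$ is \emph{$\Gamma$-admissible} if no safe family $\phi$ satisfies
$\E_Q[c_{B}\,\phi(X,B)]\ge\E_Q[c_{B}\,\delta(X,B)]$
for all $Q\in\calQ$ and $B\in\Gamma$, with strict inequality for some pair. Here $B=B(X)$. When we discuss binary families, $\phi$ must be binary too.
\end{definition}

An e-variable $E$ defines the safe family $\delta_E(\cdot,b)=\min\{1,E/b\}$ in the randomized case, and $\delta_E(\cdot,b)=\ind{E\ge b}$ in the binary case. Correspondingly, put
\[
u_b(e)=c_b\min\{1,e/b\}\quad\text{or}\quad u_b(e)=c_b\ind{e\ge b},
\qquad V_{Q,B}(E)=\E_Q[u_{B(X)}(E)].
\]
Write $F\succeq E$ if $V_{Q,B}(F)\ge V_{Q,B}(E)$ for all $Q$ and $B$. An e-variable $E$ is \emph{$\Gamma$-admissible} if every e-variable $F\succeq E$ also satisfies $E\succeq F$. Since $\delta\le\delta_{E_\delta}$ pointwise, we have the following.

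\begin{observation}\label{obs:reduce}
A safe family $\delta$ is $\Gamma$-admissible if and only if $E_\delta$ is $\Gamma$-admissible and $\delta(X,B)=\delta_{E_\delta}(X,B)$ a.e.\ for each $B\in\Gamma$.
\end{observation}

It therefore suffices to classify e-variables $E\le\ell$. In the binary case we may round them down into $\calL\cup\{0\}$ wherever they are finite. For $\Gamma=\Con$, the relation $F\succeq E$ says that for all $Q\in\calQ$ and $b\in\calL$,
\[
\E_Q[F\wedge b]\ge\E_Q[E\wedge b]\quad\text{(randomized)},\qquad
Q(F\ge b)\ge Q(E\ge b)\quad\text{(binary)}.
\]

\subsection{Notation, assumptions, and further background}

We call $E$ \emph{sharp} if $\sup_{P\in\calP}\E_P[E]=1$, and \emph{compatible} if $E\in\calL\cup\{0\}$ a.e. We use the conventions $0\cdot\infty=0$ and, for subsets of $(0,\infty)$, $\sup\emptyset=0$.

The \emph{effective null} of \citet{numeraire}, restricted to densities, is the convex set
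\[
\calD=\Big\{p\ge0:\ \int Fp\dd\mu\le1\text{ for every e-variable }F\Big\}.
\]
Each $p\in\calD$ has $\int p\dd\mu\le1$. If every $P\in\calP$ has a $\mu$-density, then $\calD$ may be replaced in Theorem~\ref{thm:general} by the set of finite mixtures of these densities.

Binary tests do not form a convex set. In Theorem~\ref{thm:general}, and only there, we assume in the binary case that the data contain a source of randomness:
\begin{equation}\label{eq:R}
\parbox{0.82\textwidth}{$X=(X',U)$, where $U$ is uniform on $[0,1]$ and independent of $X'$ under every member of $\calP\cup\calQ$, and each $B\in\Gamma$ is a function of $X'$.}\tag{R}
\end{equation}

\section{Warmup: Calibrated permutation tests}\label{sec:warmup}

Let $\calP$ consist of the distributions on $\R^n$ that are invariant under sign changes of the coordinates. Let $\calQ$ consist of the i.i.d.\ $N(\xi,\sigma^2)$ laws with $\xi,\sigma>0$. Put $N=2^n$ and
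\[
r(x)=\#\Big\{\epsilon\in\{\pm1\}^n:\ \sum_i\epsilon_ix_i\ge\sum_ix_i\Big\}.
\]
The sign-flip p-value is $r(X)/N$. Rejecting when $r(X)\le k$ is uniformly most powerful at level $k/N$ \citep{ls49}. A \emph{calibration} of the p-value \citep{vovk} is an e-variable $E=e_{r(X)}$, where $\ell\ge e_1\ge\dots\ge e_N\ge0$ and $\sum_re_r\le N$.

\begin{proposition}\label{prop:signflip}
Suppose that $e_j>e_{j+1}$ and $e_k>e_{k+1}$, where $j<2^h<k<2^{h+1}\le N/2$ for some integer $h$. Then there is an e-variable $F$ with $\E_Q[F\wedge b]\ge\E_Q[E\wedge b]$ for all $Q\in\calQ$ and $b>0$, and the inequality is strict whenever $b>e_{k+1}$. In particular, the randomized family $\delta_E$ is $\Con$-inadmissible.
\end{proposition}

This covers every strictly decreasing calibration when $n\ge3$: take $j=h=1$ and $k=3$. For $n\ge7$ it also covers any calibration that steps down at both of the thresholds $1\%$ and $5\%$.

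\begin{proof}
For a unit vector $a$, let $t_r(a)$ be the $r$th largest of the $N$ sums $\sum_i\epsilon_ia_i$. Put $m=n-h\ge2$. Let $a$ have $m$ coordinates equal to $m^{-1/2}$, and let $a'$ have $m-1$ coordinates equal to $(m-1)^{-1/2}$, the other coordinates being zero. Then
\[
t_{j+1}(a)=\sqrt m>\sqrt{m-1}=t_j(a'),\qquad
t_{k+1}(a')=\sqrt{m-1}>\frac{m-2}{\sqrt m}\ge t_k(a).
\]
By continuity, there are disjoint subsets $A,A'$ of the positive part of the unit sphere, of equal positive area, such that
$\inf_At_{j+1}>\sup_{A'}t_j$ and $\inf_{A'}t_{k+1}>\sup_At_k$.
We may take them to consist of points whose $N$ sums are distinct. Let $A_r$ be the set of $x$ with $(|x_1|,\dots,|x_n|)/\|x\|\in A$ and $r(x)=r$, and define $A'_r$ likewise.

All of these sets have the same probability under $N(0,I)$. Under any $Q\in\calQ$, the density of $X/\|X\|$ on the sphere is strictly increasing in $\sum_iX_i/\|X\|$. Hence
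\[
Q(A_{j+1})>Q(A'_j),\qquad Q(A'_{k+1})>Q(A_k).
\]
Let $\eta=\min\{e_j-e_{j+1},\,e_k-e_{k+1}\}$ and
\[
F=E+\eta\,(\one_{A_{j+1}}-\one_{A_k})+\eta\,(\one_{A'_{k+1}}-\one_{A'_j}).
\]
Then $F\ge0$, and $F$ has the same average as $E$ over every orbit of the sign changes. So $F$ is an e-variable. With $D(e)=(e+\eta)\wedge b-e\wedge b$, the difference $\E_Q[F\wedge b]-\E_Q[E\wedge b]$ equals
\[
\big[Q(A_{j+1})D(e_{j+1})-Q(A'_j)D(e_j-\eta)\big]+\big[Q(A'_{k+1})D(e_{k+1})-Q(A_k)D(e_k-\eta)\big].
\]
Since $D$ is nonnegative and nonincreasing, both brackets are nonnegative. The second is positive when $b>e_{k+1}$.
\end{proof}

At rank $j$ it pays to move evidence from the orbits over $A'$ to those over $A$, and at rank $k$ it pays to move it back. No single weighting of the orbits suits both levels. The next sections show that this is a general obstruction.

\section{Properties of admissible rules}\label{sec:general}

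A \emph{weighting} $z$ consists of finitely many triples $(w_i,Q_i,B_i)\in[0,\infty)\times\calQ\times\Gamma$, a number $\lambda\ge0$ and a density $p\in\calD$. It is \emph{anchored} at $(Q,B)$ if it gives this pair weight at least one. A Bayesian with these weights would report, at each $x$, a value $e$ that maximizes
\[
H_z(x,e)=\sum_iw_i\,q_i(x)\,u_{B_i(x)}(e)-\lambda\,p(x)\,e .
\]
The \emph{Bayes gap} of an e-variable $E$ is
\begin{equation}\label{eq:gap}
\Delta_z(E)=\lambda\Big(1-\int Ep\dd\mu\Big)+\int\Big[\sup_{0\le e<\infty}H_z(x,e)-H_z(x,E(x))\Big]\dd\mu(x).
\end{equation}
Both terms are nonnegative. The first is the budget that $E$ leaves unspent under $p$. The second measures how far $E$ is from the Bayesian's report.

\begin{theorem}[$\Gamma$-admissibility, arbitrary nulls]\label{thm:general}
Consider randomized families, or binary families under~\eqref{eq:R}. For every e-variable $E$ and every $(Q,B)\in\calQ\times\Gamma$,
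\begin{equation}\label{eq:duality}
\max_{F\succeq E}\big\{V_{Q,B}(F)-V_{Q,B}(E)\big\}=\inf\big\{\Delta_z(E):\ z\text{ anchored at }(Q,B)\big\},
\end{equation}
where $F$ ranges over e-variables. Consequently, $E$ is $\Gamma$-admissible if and only if the infimum is zero for every $(Q,B)$. Moreover, for every e-variable $E$ there is a $\Gamma$-admissible $F\succeq E$.
\end{theorem}

The proof is in Appendix~\ref{app:general}. Taking $\Gamma$ to be all measurable maps covers the $\mathbf U$-admissibility of \citet{chugg} for randomized tests with bounded type-II losses.

\begin{remark}[Multiple actions]
Suppose there are finitely many actions $a$, with nonnegative losses $L_b(0,a)$ and $L_b(1,a)$ that are measurable in $b$, and that in each scenario some action has no type-I loss. Put $c_b=\max_aL_b(1,a)$. Let $c_b-u_b(e)$ be the smallest type-II loss of an action whose type-I loss is at most $e$, and let $\delta_E$ play such an action for $e=E$. In the randomized case, actions may be mixed and losses are averaged. Then $u_b$ is nondecreasing, right-continuous and eventually constant, with values in $[0,c_b]$. It is concave in the randomized case. The proof of Theorem~\ref{thm:general} uses nothing else about $u_b$, so the theorem holds verbatim. Observation~\ref{obs:reduce} also holds, with the equality of decisions read as equality of their type-II losses.
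\end{remark}

\subsection{Randomized test families and nested priors}

Now let $\Gamma=\Con$ and consider randomized families. Absorb the factors $c_b/b$ into the weights. These then form a finitely supported measure $W$ on $\calL\times\calQ$. Put
\begin{equation}\label{eq:qs}
q_s(x)=\int\ind{b\ge s}\,q(x)\dd W(b,Q),\qquad s>0 .
\end{equation}
Then $H_z(x,e)=\int_0^e(q_s(x)-\lambda p(x))\dd s$. Since $q_s$ is nonincreasing in $s$, the gap becomes
\begin{equation}\label{eq:gapC}
\begin{split}
\Delta_z(E)={}&\lambda\Big(1-\int Ep\dd\mu\Big)\\
&+\int_0^\infty\!\!\int\Big[(q_s-\lambda p)_+\ind{E\le s}+(\lambda p-q_s)_+\ind{E>s}\Big]\dd\mu\dd s .
\end{split}
\end{equation}
The last line is the regret of the rejection region $\{E>s\}$ relative to the Bayes test $\{q_s>\lambda p\}$, integrated over $s$. The mixture $q_s$ loses mass as $s$ grows, while $p$ stays fixed.

To describe the limiting rules, let $\calQ$ be indexed by a measurable space, with jointly measurable densities. Allow $W$ to be any countable sum of finite measures on $(\calL\cup\{\ell\})\times\calQ$, and define $q_s\in[0,\infty]$ by~\eqref{eq:qs}.

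\begin{definition}[Nested Bayes e-variable]
An e-variable $E$ is \emph{nested Bayes} with respect to $p\in\calD$ and $W$ if
\[
\int Ep\dd\mu=1\qquad\text{and}\qquad E=\sup\{s>0:\ q_s>p\}\quad\text{a.e.}
\]
\end{definition}

This is~\eqref{eq:intro}, with $\nu_s=W([s,\infty]\times\cdot\,)$. Neither $W$ nor any expected utility of $E$ has to be finite in the following result, which is proved in Appendix~\ref{app:sufficient}.

\begin{proposition}\label{prop:sufficient}
Let $E$ be nested Bayes. Suppose that $q_s\ne p$ a.e., for Lebesgue-almost every $s\in(0,\ell)$. Then every e-variable $F\succeq E$ satisfies $F\wedge\ell=E$ a.e. Hence the randomized family $\delta_E$ is $\Gamma$-admissible for every $\Gamma\supseteq\Con$.
\end{proposition}

\section{Classifying the admissible rules}\label{sec:classify}

Throughout this section $\Gamma=\Con$. Table~\ref{tab} collects the results.

\begin{table}[t]
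\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.6cm}|p{4.8cm}|p{4.8cm}}
Hypotheses & Randomized families & Binary families\\\hline
Arbitrary null, dominated alternative & Bayes gaps vanish (Theorem~\ref{thm:general}) & Bayes gaps vanish, under~\eqref{eq:R} (Theorem~\ref{thm:general})\\\hline
Regular compact hypotheses & Bayes with one null prior and nested alternative priors (Theorem~\ref{thm:compact}) & Bayes with one null prior and arbitrary alternative priors, for finite $\calL$ (Theorem~\ref{thm:compact-binary})\\\hline
Point null in an exponential family & Sharp, compatible and quasi-convex (Theorem~\ref{thm:expo}) & Sharp, with no higher values in the hull of a level set, for discrete $\calL$ (Theorem~\ref{thm:expo-binary})
\end{tabular}
\caption{Necessary and sufficient conditions for $\Con$-admissibility. The theorems give the precise assumptions.}\label{tab}
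\end{table}

\subsection{Compact hypotheses}

Let $\calP=\{P_\theta:\theta\in\Theta_0\}$ and $\calQ=\{P_\theta:\theta\in\Theta_1\}$, with jointly measurable $\mu$-densities $f_\theta$. For a measure $\nu$ on the parameters, write $f_\nu=\int f_\theta\,\nu(\mathrm d\theta)$, and write $\|\nu\|$ for its total mass.

\begin{definition}
The problem is \emph{regular} if
\begin{enumerate}
\item[(i)] $\Theta_0$ and $\Theta_1$ are compact metric spaces;
\item[(ii)] each $f_\theta$ is positive, and $\theta\mapsto f_\theta$ is continuous into $L^1(\mu)$;
\item[(iii)] $f_\pi\ne f_\nu$ a.e., for every probability measure $\pi$ on $\Theta_0$ and finite measure $\nu$ on $\Theta_1$.
\end{enumerate}
\end{definition}

For example, take an exponential family whose sufficient statistic has a Lebesgue density. Any two disjoint compact subsets of the interior of its natural parameter space give a regular problem. Indeed, $f_\pi-f_\nu$ is then a positive multiple of the Laplace transform of a nonzero signed measure. That transform is real-analytic and not identically zero.

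\begin{theorem}[Post-hoc Neyman-Pearson lemma, randomized tests]\label{thm:compact}
Suppose the problem is regular. Let $E\le\ell$ be an e-variable such that $\theta\mapsto\E_\theta[E]$ is continuous on $\Theta_0$. Then $E$ is $\Con$-admissible if and only if it is nested Bayes with respect to $p=f_\pi$ and some $W$, for a probability measure $\pi$ on $\Theta_0$.
\end{theorem}

The proof is in Appendix~\ref{app:compact}. The continuity assumption is automatic if $\calL$ is bounded or $\Theta_0$ is finite. If $\calL=(0,\infty)$ and $W=b^{-2}\mathrm db\otimes\nu$, then $E$ is the Bayes factor $f_\nu/f_\pi$. If the alternative is a single $Q$, then $E$ is a nondecreasing function of $q/f_\pi$, for one $\pi$ that serves all levels. For composite alternatives, nesting is a further restriction.

\begin{example}\label{ex:nested}
Test $N(0,1)$ against $\{N(-1,1),N(1,1)\}$. A Bayes test accepts when $w_+e^x+w_-e^{-x}<1$. It accepts exactly on the bounded interval $(l,r)$ if and only if
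\[
w_+=\frac1{e^l+e^r},\qquad w_-=\frac1{e^{-l}+e^{-r}}.
\]
Let $\calL=\{b_1,b_2\}$ with $b_1<b_2$. Consider a test with a sharp e-variable that accepts on $(l,r_1)$ in scenario $b_1$ and on $(l,r_2)$ in scenario $b_2$, where $r_1<r_2$. Each of the two tests is admissible at its own size. But $w_-$ is larger at $b_2$ than at $b_1$, so the priors are not nested. The pair is inadmissible among randomized families.
\end{example}

For binary families the nesting requirement disappears, and~\eqref{eq:R} is not needed.

\begin{theorem}[Post-hoc Neyman-Pearson lemma, binary tests]\label{thm:compact-binary}
Suppose the problem is regular and $\calL\subset(1,\infty)$ is finite. A compatible e-variable $E$ is $\Con$-admissible if and only if there are a probability measure $\pi$ on $\Theta_0$ and finite measures $\nu_b$, $b\in\calL$, on $\Theta_1$ such that $\int Ef_\pi\dd\mu=1$ and, for a.e.\ $x$,
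\[
E(x)=\operatorname*{arg\,max}_{e\in\calL\cup\{0\}}\Big\{\sum_{b\le e}f_{\nu_b}(x)-e\,f_\pi(x)\Big\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:compact-binary}.

\subsection{Exponential families}

We next let the alternative be unbounded and approach the null. Let $P_0$ have a Lebesgue density on $\R^d$, and put $\mathrm dP_\theta=e^{\theta\cdot x-\psi(\theta)}\mathrm dP_0$. Let $K\ne\{0\}$ be a closed convex cone on which $\psi$ is finite. We test $P_0$ against $\{P_\theta:\theta\in K\setminus\{0\}\}$. For a measurable set $A$, define
\[
\hull(A)=\Big\{x:\ \theta\cdot x\le\esssup_{y\in A}\,\theta\cdot y\ \text{ for all }\theta\in K\Big\},
\]
which is empty if $A$ is null. For $K=\R^d$ this is the closed convex hull of $A$, with null sets disregarded. For $d=1$ and $K=[0,\infty)$ it is $\{x\le\esssup A\}$.

\begin{theorem}[Exponential families, randomized tests]\label{thm:expo}
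An e-variable $E\le\ell$ is $\Con$-admissible if and only if it is sharp and compatible and, for every $b\in\calL$,
\begin{equation}\label{eq:qc}
E<b\quad\text{a.e.\ on }\hull(\{E<b\}).
\end{equation}
\end{theorem}

For $K=\R^d$, condition~\eqref{eq:qc} says that the sublevel sets of $E$ are convex up to null sets. The proof, in Appendix~\ref{app:expo}, is unchanged if a bounded set is removed from the alternative. So the theorem also covers tests with a minimal effect size. Note that the test in Example~\ref{ex:nested} becomes admissible against the alternative $\theta\ne0$.

\begin{theorem}[Exponential families, binary tests]\label{thm:expo-binary}
Suppose that every bounded subset of $\calL$ is finite. A compatible e-variable $E$ is $\Con$-admissible if and only if it is sharp and, for every $e\in\calL\cup\{0\}$,
\begin{equation}\label{eq:layer}
E\le e\quad\text{a.e.\ on }\hull(\{E=e\}).
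\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:expo-binary}. Condition~\eqref{eq:layer} is far weaker than~\eqref{eq:qc}. Let $K=\R^d$, cut $\R^d$ into convex cells, and give the cells distinct values in $\calL\cup\{0\}$, in \emph{any} order. If the resulting e-variable is sharp, it defines an admissible binary test. This holds even if its largest value sits at the center of the null distribution. Against such alternatives, it is the comparison with randomized competitors that enforces convex acceptance regions.

\subsection{Nuisance parameters: the t- and F-tests}

In the canonical Gaussian linear model we observe independent vectors $Y_1\sim N(\xi,\sigma^2I)$, $Y_2\sim N(\zeta,\sigma^2I)$ and $Y_3\sim N(0,\sigma^2I)$, of which $Y_2$ may be absent. We test $\xi=0$ against $\xi\ne0$, with $\zeta$ and $\sigma$ unknown. The F-statistic is an increasing function of $R=\|Y_1\|^2/(\|Y_1\|^2+\|Y_3\|^2)$.

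\begin{corollary}\label{cor:F}
Let $E=g(R)\le\ell$ be an e-variable. Then $\delta_E$ is $\Con$-admissible among all randomized families, invariant or not, if and only if $E$ is sharp and compatible and $g$ agrees a.e.\ with a nondecreasing function.
\end{corollary}

The proof is in Appendix~\ref{app:F}. The right-Haar Bayes factor with a spherically symmetric prior on $\xi/\sigma$ is a likelihood ratio for $R$ \citep[see][]{perez}. It is sharp and nondecreasing in $R$, hence admissible for $\calL=(0,\infty)$.

\section{Summary}\label{sec:summary}

We classified the admissible post-hoc tests of composite hypotheses. In general they are the tests whose Bayes gaps vanish. For regular compact hypotheses the randomized ones are Bayes tests with a common null prior and nested alternative priors. For a point null in an exponential family they are described by convexity. The requirement that the levels fit together has practical force: a p-value that is optimal at every level can lead to an inadmissible post-hoc test.

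Three questions remain. Theorem~\ref{thm:general} needs a dominated alternative, and we do not know what replaces it otherwise. For noncompact nulls our general condition involves a limit, which we have removed only for functions of the F-statistic. Finally, our explicit classifications of binary tests assume a discrete set of levels.

\appendix

\section{Auxiliary results and omitted proofs}\label{app}

\subsection{Technical Lemmas}

The first lemma is a form of the bipolar theorem \citep{brannath,numeraire}. We include the short proof.

\begin{lemma}\label{lem:bipolar}
If $G:\calX\to[0,\infty]$ is measurable and $\int Gp\dd\mu\le1$ for all $p\in\calD$, then $G$ equals an e-variable a.e.
\end{lemma}

\begin{proof}
By Fatou's lemma, a lower limit of e-variables is an e-variable. So we may assume that $G$ is bounded. Let $\mathcal E\subset L^\infty(\mu)$ be the convex set of classes of bounded e-variables. Its intersection with any ball of $L^\infty(\mu)$ is closed in $L^2(\mu)$, again by Fatou's lemma. That intersection is therefore weakly closed in $L^2(\mu)$, and so weak$^*$ closed. By the Krein-\v Smulian theorem, $\mathcal E$ is weak$^*$ closed.

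If $G\notin\mathcal E$, there is $h\in L^1(\mu)$ with $\int Gh\dd\mu>\sigma:=\sup_{F\in\mathcal E}\int Fh\dd\mu$. Since $\mathcal E$ is stable under multiplication by indicators, $\sigma=\sup_{F\in\mathcal E}\int Fh_+\dd\mu$. Now $\int Gh_+\dd\mu>\sigma\ge0$, so $h_+\ne0$ and $\sigma\ge\int h_+\dd\mu>0$. By monotone convergence $p=h_+/\sigma$ lies in $\calD$. But $\int Gp\dd\mu>1$, a contradiction.
\end{proof}

If every $P\in\calP$ has a density, the lemma holds trivially with $\calD$ replaced by the finite mixtures of these densities. This justifies the replacement mentioned in Section~\ref{sec:setup}.

A \emph{kernel} is a Markov kernel $\kappa$ from $\calX$ to $[0,\infty]$, which we think of as a randomly drawn e-value. For $i=(Q,B)$ and $p\in\calD$, put
\[
V_i(\kappa)=\int q(x)\!\int u_{B(x)}(e)\,\kappa(x,\mathrm de)\dd\mu(x),\qquad
C_p(\kappa)=\int p(x)\!\int e\,\kappa(x,\mathrm de)\dd\mu(x).
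\]
Call $\kappa$ \emph{safe} if $C_p(\kappa)\le1$ for all $p\in\calD$, and define $\succeq$ through the $V_i$ as before. For safe $\kappa$, put
\[
\Delta_z(\kappa)=\lambda+\int\sup_eH_z(x,e)\dd\mu-\sum_iw_iV_i(\kappa).
\]
This is~\eqref{eq:gap}, with $E(x)$ replaced by a draw from $\kappa(x,\cdot)$. The supremum can be taken over rational $e$, because $u_b$ is right-continuous.

\begin{lemma}\label{lem:kernel}
Let $\kappa_0$ be a safe kernel, in either the randomized or the binary case.
\begin{enumerate}
\item[(a)] There is a $\succeq$-maximal safe kernel $\kappa\succeq\kappa_0$.
\item[(b)] For each $i_0\in\calQ\times\Gamma$, the maximum of $V_{i_0}(\kappa)-V_{i_0}(\kappa_0)$ over safe $\kappa\succeq\kappa_0$ is attained. It equals the infimum of $\Delta_z(\kappa_0)$ over $z$ anchored at $i_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following fact \citep[Section~2]{balder}. Modulo $\mu$-null sets, the kernels from $\calX$ into a compact metric space $S$ form a compact convex set, in the weakest topology that makes $\kappa\mapsto\iint g(x,e)\,\kappa(x,\mathrm de)\dd\mu$ continuous for every $g\in L^1(\mu;C(S))$. Take $S=[0,\infty]$.

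The function $u_b$ is the decreasing limit, as $\eta\downarrow0$, of the continuous functions $e\mapsto\eta^{-1}\int_0^\eta u_b(e+t)\dd t$. Hence each $V_i$ is upper semicontinuous. Each $C_p$ is lower semicontinuous, since $e=\sup_M(e\wedge M)$. So the safe kernels that dominate a given kernel form a compact set. Part (a) follows from Zorn's lemma, and the maximum $v$ in (b) is attained.

For $z$ anchored at $i_0$, consider the upper semicontinuous function
\[
\Phi_z(\kappa)=\sum_iw_i\big(V_i(\kappa)-V_i(\kappa_0)\big)+\lambda\big(1-C_p(\kappa)\big)\in[-\infty,\infty).
\]
We have $\Phi_z\le\Delta_z(\kappa_0)$. If $\kappa\succeq\kappa_0$ is safe, then $\Phi_z(\kappa)\ge V_{i_0}(\kappa)-V_{i_0}(\kappa_0)$. Thus $v\le\inf_z\Delta_z(\kappa_0)$.

Conversely, fix $t>v$. For every kernel $\kappa$ there is an anchored $z$ with $\Phi_z(\kappa)<t$. If $\kappa$ is safe and $\kappa\succeq\kappa_0$, give weight one to $i_0$ and none to anything else. Otherwise, also put a large weight on a violated constraint. By compactness, there are $z_1,\dots,z_k$ with $\min_j\Phi_{z_j}(\kappa)<t$ for all $\kappa$.

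Call $\kappa$ bounded if it is concentrated on $[0,M]$ for some $M<\infty$. The set of $y\in\R^k$ such that some bounded $\kappa$ has $y_j\le\Phi_{z_j}(\kappa)$ for all $j$ is convex, and it misses $(t,\infty)^k$. Separating the two sets gives a probability vector $(a_j)$ with $\sum_ja_j\Phi_{z_j}(\kappa)\le t$ for all bounded $\kappa$. Since $\calD$ is convex, $\sum_ja_j\Phi_{z_j}=\Phi_z$ for an anchored weighting $z$.

Enumerate the nonnegative rationals, starting with $0$. Let $\kappa_n(x,\cdot)$ be the point mass at the first maximizer of $H_z(x,\cdot)$ among the first $n$ of them. By monotone convergence, $\Phi_z(\kappa_n)\to\Delta_z(\kappa_0)$. Hence $\Delta_z(\kappa_0)\le t$.
\end{proof}

\begin{lemma}[\citealp{stein56}]\label{lem:stein}
Let $\nu$ be a probability measure and $T$ a real statistic. Suppose that $\mathrm d\nu_t\propto e^{tT}\mathrm d\nu$ defines a probability measure for all large $t$. Let $g,h\ge0$ be bounded, with $\int g\dd\nu_t\le\int h\dd\nu_t$ for all large $t$. If $h=0$ $\nu$-a.e.\ on $\{T>0\}$, then the same is true of $g$.
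\end{lemma}

\begin{proof}
We have $\int_{\{T>0\}}ge^{tT}\dd\nu\le\int he^{tT}\dd\nu\le\sup h$. Let $t\to\infty$.
\end{proof}

The last lemma concerns the exponential family of Section~\ref{sec:classify}. Let $K^\circ=\{v:\theta\cdot v\le0\text{ for all }\theta\in K\}$. Suppose $A$ is not null, and let $S$ be the support of $P_0(\,\cdot\cap A)$. Comparing support functions shows that
\begin{equation}\label{eq:hull}
\hull(A)=\overline{\conv S+K^\circ}.
\end{equation}

\begin{lemma}\label{lem:swap}
If $P_0(Z\cap\hull(A))>0$, then there are disjoint sets $A'\subseteq A$ and $Z'\subseteq Z$ such that $P_0(A')=P_0(Z')>0$ and $P_\theta(A')>P_\theta(Z')$ for all $\theta\in K\setminus\{0\}$.
\end{lemma}

\begin{proof}
The set $S$ has positive Lebesgue measure and no isolated points. By~\eqref{eq:hull}, the interior of $\hull(A)$ is $\operatorname{int}(\conv S)+K^\circ$. The boundary of a convex set is null. So there is a point $x_*=y+v$ in the support of $P_0(\,\cdot\cap Z)$ with $y\in\operatorname{int}(\conv S)$ and $v\in K^\circ$.

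Choose finitely many distinct points $x_i\in S\setminus\{x_*\}$ whose convex hull contains $y$ in its interior. Let $A_i$ be the part of $A$ within distance $\rho$ of $x_i$, and let $a_i$ be its barycenter under $P_0$. For small $\rho$, the $\rho$-balls around $x_*$ and the $x_i$ are disjoint, and $\conv\{a_i\}$ contains the $\rho$-ball around $y$.

By Carath\'eodory's theorem, $\conv\{a_i\}$ is covered by finitely many simplices with vertices among the $a_i$. Hence there is a set $Z'\subseteq Z$ within distance $\rho$ of $x_*$, with $0<P_0(Z')\le\min_iP_0(A_i)$, such that $Z'-v$ lies in the interior of one of them. Relabel its vertices $a_0,\dots,a_d$. For $x\in Z'$, write $x-v=\sum_{i=0}^dt_i(x)a_i$ in barycentric coordinates, and put $w_i=\int_{Z'}t_i\dd P_0>0$.

Lyapunov's convexity theorem, applied to the atomless vector measure $(1,x)\dd P_0$ on $A_i$, gives $A_i'\subseteq A_i$ with mass $w_i$ and barycenter $a_i$. Let $A'=\bigcup_{i=0}^dA_i'$. Then $P_0(A')=P_0(Z')$, and for $\theta\in K\setminus\{0\}$,
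\[
\int_{Z'}e^{\theta\cdot x}\dd P_0\le\int_{Z'}e^{\theta\cdot(x-v)}\dd P_0\le\sum_{i=0}^dw_ie^{\theta\cdot a_i}<\int_{A'}e^{\theta\cdot x}\dd P_0 .
\]
The last step is Jensen's inequality, which is strict because $P_0$ has a density.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

Every e-variable is a safe kernel. By Lemma~\ref{lem:kernel}, it suffices to show that for each safe kernel $\kappa$ there is an e-variable $F\succeq\kappa$. By Lemma~\ref{lem:bipolar}, the mean $G(x)=\int e\,\kappa(x,\mathrm de)$ equals an e-variable $G'$ a.e.

In the randomized case $u_b$ is concave, so $G'\succeq\kappa$ by Jensen's inequality.

In the binary case, replace $\kappa(x,\cdot)$ by the point mass at $0$ on the null set $\{G\ne G'\}$. The mean of $\kappa$ is then an e-variable. Let $F(x',u)$ be the $u$-quantile of $\int_0^1\kappa((x',v),\cdot)\dd v$. By~\eqref{eq:R}, under every member of $\calP\cup\calQ$, the pair $(X',F)$ has the same law as $(X',e)$ with $e\sim\kappa(X,\cdot)$. So $F$ is an e-variable, and $V_i(F)=V_i(\kappa)$ for all $i$. \qed

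\subsection{Proof of Proposition~\ref{prop:sufficient}}\label{app:sufficient}

Let $F\succeq E$, and fix $0<a<M$ with $M\in\calL$. For measurable $G\ge0$, Tonelli's theorem gives
\[
\int\ind{b\ge a}\,\E_Q\big[(b\wedge M-G)_+\big]\dd W(b,Q)=\int_0^M\!\!\int\ind{G\le s}\,q_{s\vee a}\dd\mu\dd s .
\]
We have $b\wedge M\in\calL$ and $(b-G)_+=b-G\wedge b$. So the left side is no larger for $G=F$ than for $G=E$.

On $\{E<s\}$ we have $q_{s\vee a}\le p$ a.e., and $\{E=s\}$ is null for all but countably many $s$. Hence, for $G=E$, the inner integral on the right is at most one for almost every $s$. In particular, both sides are finite for $G=E$ and $G=F$. Discard the range $s<a$ for $F$, and bound it by $a$ for $E$. This gives
\[
\int_a^M\!\!\int\big(\ind{F\le s}-\ind{E\le s}\big)\,q_s\dd\mu\dd s\le a .
\]
Subtracting the same integral with $p$ in place of $q_s$ yields
\begin{multline*}
\int_a^M\!\!\int\big(\ind{F\le s}-\ind{E\le s}\big)(q_s-p)\dd\mu\dd s\\
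\le a+\int(F\wedge M-F\wedge a)\,p\dd\mu-\int(E\wedge M-E\wedge a)\,p\dd\mu .
\end{multline*}
Now $q_s>p$ on $\{E>s\}$ and $q_s\le p$ on $\{E<s\}$. So the integrand on the left equals $|q_s-p|$ where exactly one of $E$ and $F$ exceeds $s$, and it vanishes elsewhere.

Let $a\downarrow0$ and $M\uparrow\ell$, taking $M=\ell$ if $\ell$ is finite. Since $E\le\ell$ a.e., the right side tends to $\int(F\wedge\ell)p\dd\mu-1\le0$. As $q_s\ne p$ a.e., we conclude that $\{F>s\}=\{E>s\}$ a.e.\ for almost every $s\in(0,\ell)$. Hence $F\wedge\ell=E$ a.e.

Finally, dominance relative to $\Gamma\supseteq\Con$ implies dominance relative to $\Con$, and $V_{Q,B}(F)$ depends only on $F\wedge\ell$. This gives the last claim. \qed

\subsection{Proof of Theorem~\ref{thm:compact}}\label{app:compact}

Regularity has two consequences that we use repeatedly. First, if $g\ge0$ is bounded and not a.e.\ zero, then $\min_{\theta\in\Theta_1}\E_\theta[g]>0$. Second, if finite measures $\nu_n$ converge weakly to $\nu$, then $f_{\nu_n}\to f_\nu$ in $L^1(\mu)$. This holds because $\theta\mapsto f_\theta$ is a continuous map from a compact space into a Banach space.

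\emph{Sufficiency.} Each $q_s$ equals $f_\nu$ for a measure $\nu$ on $\Theta_1$. If $\nu$ is finite, then $q_s\ne f_\pi$ a.e.\ by regularity. If $\nu$ is infinite, then $\int_Aq_s\dd\mu=\infty$ for every non-null $A$, so $q_s=\infty$ a.e. Proposition~\ref{prop:sufficient} applies.

\emph{Necessity.} Fix $\theta_1\in\Theta_1$ and $b_1\in\calL$ with $b_1>1$. Theorem~\ref{thm:general} provides weightings $(W_n,\lambda_n,f_{\pi_n})$ whose gaps $\Delta_n$ tend to zero. After rescaling by a constant, $W_n(\{(b_1,\theta_1)\})\ge1$. By~\eqref{eq:gapC},
\[
\Delta_n\ge\E_{\theta_1}[(b_1-E)_+]-\lambda_nb_1 .
\]
The expectation is positive, since an e-variable cannot be at least $b_1$ a.e. Hence $\liminf\lambda_n>0$. Dividing the weightings by $\lambda_n$, we may assume that $\lambda_n=1$ and still have $\Delta_n\to0$.

Let $m$ be the largest element of $\calL\cup\{0\}$ that does not exceed $\essinf E$. We claim that the masses $M_n(s)=W_n([s,\infty]\times\Theta_1)$ are bounded in $n$, for each $s>m$. They vanish if $s>\ell$. Otherwise let $s^+=\min(\calL\cap[s,\infty))$, so that $M_n(s)=M_n(s^+)$ and $s^+>\essinf E$. Pick $s_0\in(\essinf E,s^+)$. The set $A=\{E\le s_0\}$ is not null. Keeping only the range $(s_0,s^+)$ and the set $A$ in~\eqref{eq:gapC} gives
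\[
\Delta_n\ge(s^+-s_0)\Big(M_n(s)\min_{\theta\in\Theta_1}P_\theta(A)-1\Big),
\]
which proves the claim.

Pass to a subsequence along which $\pi_n\to\pi$ weakly and $W_n\to W$ vaguely on the locally compact space $\big((\calL\cup\{\ell\})\cap(m,\infty]\big)\times\Theta_1$. For each $s>m$ with $W(\{s\}\times\Theta_1)=0$, the restrictions of $W_n$ to the compact set $\{b\ge s\}$ converge weakly. The corresponding mixtures then converge to $q_s$ in $L^1(\mu)$, and $f_{\pi_n}\to f_\pi$. Fatou's lemma, applied to the integral over $s$ in~\eqref{eq:gapC}, shows that for almost every $s>m$,
\[
\int\Big[(q_s-f_\pi)_+\ind{E\le s}+(f_\pi-q_s)_+\ind{E>s}\Big]\dd\mu=0 .
\]
Since $q_s\ne f_\pi$ a.e., this means that $\{E>s\}=\{q_s>f_\pi\}$ a.e.

If $m>0$, add an infinite point mass at $(m,\theta_1)$ to $W$. The same identity then holds for $s<m$, where both sets have full measure. Using it on a countable dense set of $s$, we obtain $E=\sup\{s:q_s>f_\pi\}$ a.e.

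Finally, the first term of~\eqref{eq:gapC} gives $\int\E_\theta[E]\dd\pi_n\to1$. By the continuity assumption, $\int Ef_\pi\dd\mu=1$. \qed

\subsection{Proof of Theorem~\ref{thm:compact-binary}}\label{app:compact-binary}

Write $H(x,e)=\sum_{b\le e}f_{\nu_b}(x)-ef_\pi(x)$. For $e<e'$, the difference $H(\cdot,e')-H(\cdot,e)$ has the form $f_\nu-(e'-e)f_\pi$, which is nonzero a.e. So the maximizer is a.e.\ unique.

\emph{Sufficiency.} Let $F\succeq E$ be compatible. Then
\[
\int H(x,F)\dd\mu=\sum_b\int P_\theta(F\ge b)\dd\nu_b-\int Ff_\pi\dd\mu\ \ge\ \int H(x,E)\dd\mu .
\]
By uniqueness of the maximizer, $F=E$ a.e.

\emph{Necessity.} By Lemma~\ref{lem:kernel}(a), there is a maximal safe kernel $\kappa\succeq E$. Rounding down, we may assume that it is concentrated on $\calL\cup\{0\}$. Absorb the factors $c_b$ into the weights. By Lemma~\ref{lem:kernel}(b), there are weightings $((\nu_b^n)_b,\lambda_n,f_{\pi_n})$ with gaps $\Delta_n\to0$ at $\kappa$, and with $\|\nu^n_{b_1}\|\ge1$ for a fixed $b_1\in\calL$.

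Let $g_b(x)=\kappa(x,[0,b))$. Since $\kappa$ is safe and $b>1$, the function $g_b$ is not a.e.\ zero. Reporting $b$ in place of any $e<b$ raises the Bayesian's objective by at least $f_{\nu_b^n}-\lambda_nbf_{\pi_n}$. Therefore
\[
\Delta_n\ge\|\nu_b^n\|\min_{\theta\in\Theta_1}\E_\theta[g_b]-\lambda_nb\qquad\text{for all }b\in\calL .
\]
Taking $b=b_1$ shows that $\liminf\lambda_n>0$. After division by $\lambda_n$, all the masses are bounded. Take weak limits $\pi$ and $\nu_b$ along a subsequence. The densities converge in $L^1(\mu)$, so $\kappa$ has gap zero for the limiting weights.

It follows that $\kappa(x,\cdot)$ is, for a.e.\ $x$, the point mass at the unique maximizer $F(x)$ of $H(x,\cdot)$. Thus $F$ is a compatible e-variable with $F\succeq E$. Since $E$ is admissible, $E$ and $F$ have the same power at every level and every alternative. So $E$ also has gap zero. Hence $E=F$ a.e.\ and $\int Ef_\pi\dd\mu=1$. \qed

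\subsection{Proof of Theorem~\ref{thm:expo}}\label{app:expo}

\emph{Sufficiency.} Let $F\succeq E$ and $b\in\calL$. By Lindel\"of's theorem, the complement of $\hull(\{E<b\})$ is a countable union of half-spaces $\{\theta\cdot x>c\}$, with $\theta\in K\setminus\{0\}$, on each of which $E\ge b$ a.e. Apply Lemma~\ref{lem:stein} with $\nu=P_0$, $T=\theta\cdot x-c$, $g=(b-F)_+$ and $h=(b-E)_+$. It shows that $F\ge b$ a.e.\ outside the hull. By~\eqref{eq:qc}, $F\ge b$ a.e.\ on $\{E\ge b\}$.

Let $b$ range over a countable dense subset of $\calL$ that includes all endpoints of its gaps lying in $\calL$. Compatibility gives $F\ge E$ a.e., and sharpness then gives $F=E$ a.e.

\emph{Necessity.} If $E$ is not sharp, adding a small constant gives an e-variable that is strictly better at any $b>1$. For the other two conditions we use
\[
F=E+\eta\,(\one_{A'}-\one_{Z'}),
\]
with $A'$ and $Z'$ from Lemma~\ref{lem:swap}. This has the same null mean as $E$.

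Suppose $E$ is not compatible. Then there are an interval $(b_1,b_2)$ disjoint from $\calL$, with $b_1\in\calL\cup\{0\}$ and $b_2\in\calL$, and an $\eta>0$ such that $A=\{b_1+\eta<E<b_2-\eta\}$ is not null. Apply the lemma with $Z=A$. For $b\le b_1$ we have $F\wedge b=E\wedge b$. For $b\ge b_2$,
\[
\E_\theta[F\wedge b]-\E_\theta[E\wedge b]=\eta\big(P_\theta(A')-P_\theta(Z')\big)>0 .
\]
So $E$ is inadmissible.

Suppose~\eqref{eq:qc} fails at $b$, and put $Z=\{E\ge b\}$. As $\eta\downarrow0$, the hulls of the sets $A_\eta=\{E<b-2\eta\}$ increase. By~\eqref{eq:hull}, their union is a convex set with closure $\hull(\{E<b\})$. Hence $P_0(Z\cap\hull(A_\eta))>0$ for some $\eta\in(0,b/2)$. Apply the lemma with $A=A_\eta$.

For $b'\le b-\eta$ we have $F\wedge b'\ge E\wedge b'$ pointwise. For $b'>b-\eta$, the difference $F\wedge b'-E\wedge b'$ equals $\eta$ on $A'$, is at least $-\eta$ on $Z'$, and vanishes elsewhere. Its mean under every alternative is therefore positive. Again $E$ is inadmissible. \qed

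\subsection{Proof of Theorem~\ref{thm:expo-binary}}\label{app:expo-binary}

Write $\calL\cup\{0\}=\{0=b_0<b_1<\cdots\}$.

\emph{Necessity.} If $E$ is not sharp, pick $b\in\calL$ with $b>1$ and raise $E$ to $b$ on a small non-null subset of $\{E<b\}$. This is a strict improvement.

If~\eqref{eq:layer} fails, there are $e<e'$ such that $Z=\{E=e'\}$ meets the hull of $A=\{E=e\}$ in a non-null set. Take $A'$ and $Z'$ from Lemma~\ref{lem:swap}. Let $F$ equal $e'$ on $A'$, $e$ on $Z'$, and $E$ elsewhere. Then $F$ has the same null law as $E$. The difference $P_\theta(F\ge b)-P_\theta(E\ge b)$ equals $P_\theta(A')-P_\theta(Z')>0$ for $e<b\le e'$, and it vanishes for other $b$. So $E$ is inadmissible.

\emph{Sufficiency.} Let $F\succeq E$ be compatible. Letting $\theta\to0$ along a ray in $K$ gives $P_0(F\ge b_k)\ge P_0(E\ge b_k)$ for all $k$. But
\[
\sum_{k\ge1}(b_k-b_{k-1})P_0(F\ge b_k)=\E_0[F]\le1=\E_0[E].
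\]
So all these inequalities are equalities, and $E$ and $F$ have the same null law.

We show by induction on $k$ that $\{F=b_k\}=\{E=b_k\}$ a.e. Assume this for all smaller indices. If $b_k$ is the largest value, there is nothing to prove. Otherwise, dominance at $b_{k+1}$ gives $P_\theta(F=b_k)\le P_\theta(E=b_k)$ for every alternative. Apply Lemma~\ref{lem:stein} to these two indicators, on countably many half-spaces as in Appendix~\ref{app:expo}. It shows that $\{F=b_k\}\subseteq\hull(\{E=b_k\})$ a.e.

By~\eqref{eq:layer}, $E\le b_k$ a.e.\ on $\{F=b_k\}$. By the induction hypothesis, $E\ge b_k$ a.e.\ there. Hence $\{F=b_k\}\subseteq\{E=b_k\}$ a.e. The two sets have the same null probability, so they agree. \qed

\subsection{Proof of Corollary~\ref{cor:F}}\label{app:F}

All distributions in the model are equivalent, and $R$ has the same continuous law under every null.

\emph{Sufficiency.} Let $F\succeq E$ and $b\in\calL$. Up to a null set, $\{E\ge b\}=\{R>\rho\}$ for some $\rho\in[0,1]$. We show that $F\ge b$ a.e.\ on this set. The case $\rho=1$ is trivial, and the case $\rho=0$ follows by applying the argument below to a sequence of positive values decreasing to zero.

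So let $0<\rho<1$, and put $S=\|Y_1\|^2+\|Y_2\|^2+\|Y_3\|^2$. For rational vectors $a\ne0$ and $c$, define
\[
T_{a,c}=2a\cdot Y_1+2\rho\,c\cdot Y_2-\rho S-\|a\|^2-\rho\|c\|^2 .
\]
Then $\sup_{a,c}T_{a,c}=\|Y_1\|^2-\rho(\|Y_1\|^2+\|Y_3\|^2)$, so $\{R>\rho\}=\bigcup_{a,c}\{T_{a,c}>0\}$. Tilting the standard Gaussian law by $e^{tT_{a,c}}$ gives a member of the model with $\xi=2ta/(1+2t\rho)\ne0$. Lemma~\ref{lem:stein}, applied to $(b-F)_+$ and $(b-E)_+$, shows that $F\ge b$ a.e.\ on each $\{T_{a,c}>0\}$. As in Appendix~\ref{app:expo}, compatibility gives $F\ge E$ a.e., and sharpness gives $F=E$ a.e.

\emph{Necessity.} Under each alternative, $R$ has a noncentral beta law, whose likelihood ratio with respect to the null law is strictly increasing. For events $A$ determined by $R$, set $\hull(A)=\{R\le\esssup_AR\}$. If $Z\cap\hull(A)$ is not null, there is a $\rho$ such that neither $A\cap\{R>\rho\}$ nor $Z\cap\{R<\rho\}$ is null. Subsets of these two events that are determined by $R$ and have equal positive null probability satisfy the conclusion of Lemma~\ref{lem:swap}.

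The necessity argument of Appendix~\ref{app:expo} now applies. Its perturbations are functions of $R$, so they are e-variables for the whole null. It follows that $E$ is sharp and compatible, and that for each $b\in\calL$ the set $\{E\ge b\}$ is a.e.\ of the form $\{R>\rho\}$. Hence $g$ agrees a.e.\ with a nondecreasing function. \qed

\end{document}
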